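\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rmtf}{r^{-}_{\mathrm{tf}}}

\begin{document}

\title[Splitting under semi-negative holomorphic sectional curvature]{A short proof of the splitting theorem for semi-negative holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note gives a short proof of the Heier--Lu--Wong--Zheng splitting theorem for projective K\"ahler manifolds of semi-negative holomorphic sectional curvature, together with their bounds for the truly flat rank. The Bochner formula shows that the fibers of the nef reduction are parallel, and the complementary factor is a level set of a torus-valued moment map. We also determine the pulled-back metric on the product. It can be made a product metric if the K\"ahler class is rational, but not in general.
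\end{abstract}

\maketitle

\section{Introduction}

In \cite{HLWZ}, Heier, Lu, Wong and Zheng showed that a projective K\"ahler manifold $M$ with holomorphic sectional curvature $H\leq 0$ is finitely covered by the product of an abelian variety and a manifold of maximal nef dimension. The purpose of this note is to give a simpler proof. We first recall the two invariants involved. All manifolds are connected.

\begin{definition}\label{nef_def}
Let $M$ be a projective manifold with nef canonical bundle $K_M$. By \cite[Theorem 2.1]{BCE} and generic smoothness, there are a dense Zariski open set $M^*\subset M$ and a proper smooth morphism $f\colon M^*\to Y^*$ with connected fibers onto a smooth variety, such that
\begin{enumerate}
\item[(a)] $K_M$ is numerically trivial on the fibers of $f$;
\item[(b)] if $p\in M^*$ is very general, then $K_M\cdot C>0$ for each irreducible curve $C\subset M$ through $p$ that is not contracted by $f$.
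\end{enumerate}
This map, unique up to birational equivalence, is the {\em nef reduction}, and $n(M):=\dim Y^*$ is the {\em nef dimension}.
\end{definition}

The definition applies when $M$ has a K\"ahler metric with $H\leq 0$. Indeed, $M$ then contains no rational curve by the Schwarz lemma, so $K_M$ is nef by Mori's theorem.

\begin{definition}
Let $M$ be a K\"ahler manifold with curvature tensor $R$ and $H\leq 0$. A vector $v$ in the holomorphic tangent space $T_pM$ is {\em truly flat} if $R_{v\bar xy\bar z}=0$ for all $x,y,z\in T_pM$. The largest codimension of the space of such vectors, as $p$ varies, is denoted by $\rmtf$.
\end{definition}

The statement of \cite[Theorem 1.6]{HLWZ} is that a finite unramified cover $\widehat M$ is biholomorphic and isometric to a product $A\times N$, and locally isometric to $M$. We prove this below. It should not be read as saying that the product metric is the pull-back of the given metric under the covering map, because that can fail.

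\begin{example}\label{example}
Let $T=\CC/(\ZZ+\sqrt{-1}\,\ZZ)$ with coordinate $t$, and let $(C,g_C)$ be a compact hyperbolic Riemann surface. Rescale a non-zero holomorphic $1$-form $\beta$ on $C$ so that its period along some loop is $\sqrt2$. On $M=T\times C$, which has $n(M)=1$, put
$$g=|dt+\beta|^2+g_C.$$
In the local coordinate $t+\int\beta$ this is a product metric, so it is K\"ahler with $H\leq0$. The truly flat vectors are those tangent to $T$, and their orthogonal complement is $\ker(dt+\beta)$. If a finite cover, with the pulled-back metric, were the isometric product of a flat elliptic curve and another curve, then the leaves of $\ker(dt+\beta)$ would be compact. But following a leaf over the chosen loop changes $t$ by $-\sqrt2$. Each leaf therefore meets a compact transversal $T\times\{c\}$ in an infinite set, and is not compact. \qed
\end{example}

The first half of our argument yields the bounds of \cite[Theorems 1.5 and 1.7]{HLWZ}. Here $\nu(M)$ is the largest $k$ with $c_1(M)^k\neq0$ in real cohomology.

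\begin{theorem}\label{bound_thm}
If a projective manifold $M$ carries a K\"ahler metric with $H\leq 0$, then
$$n(M)\geq\rmtf\geq\nu(M).$$
\end{theorem}

The second half yields the splitting theorem. With $\widehat M=A\times N$, the statement up to and including (1) contains \cite[Theorem 1.6]{HLWZ}. Part (2) is a supplement, which shows that the twist in Example \ref{example} is the only kind that occurs.

\begin{theorem}\label{split_thm}
Let $g$ be a K\"ahler metric with $H\leq0$ on a projective manifold $M$. Then there is a finite unramified holomorphic covering
$$\Phi\colon A\times N\to M,$$
where $A=\CC^m/\Lambda$ is an abelian variety with the flat metric $|da|^2$, and $(N,g_N)$ is a projective K\"ahler manifold with $H\leq0$ and $\dim N=n(N)=n(M)$, such that the following hold.
\begin{enumerate}
\item With the product metric, $A\times N$ is locally isometric to $(M,g)$. In fact, their universal covers are holomorphically isometric.
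\item $\Phi^*g=|da+\beta|^2+g_N$ for a $\CC^m$-valued holomorphic $1$-form $\beta$ on $N$. If the K\"ahler class of $g$ is rational, one can arrange that $\beta=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{HLWZ}, modeled on Wu--Zheng \cite{WZ}, has two substantial parts, and we replace both. The first is a coordinate computation of the metric on a family of tori with varying period lattices. In its place we observe that a $1$-form $d(z\circ f)$ pulled back from the base is parallel along the fibers, by the maximum principle. The symmetry of its covariant derivative then makes $\ker df$ parallel in all directions. The second part constructs a smooth base over which a cover of $M$ is a torus bundle, and trivializes this bundle using Serre's theory of algebraic principal bundles \cite{Se}. We construct neither a base nor a bundle. We find $N$ inside a cover of $M$, as a level set of the integrals of $2m$ closed $1$-forms with integer periods.

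Several ingredients are borrowed, and we reprove them. The flatness of the fibers is due to Heier--Lu--Wong \cite{HLW}, and the identity \eqref{mixed} to \cite{HLWZ}. Our use of Bieberbach's theorem on a very general leaf is the same as in the opening of the proof of \cite[Proposition 4.2]{QWWZ}, which refines \cite{WZ}. Lemma \ref{slice_lemma} is classical, and is usually derived from the Nishi--Matsumura theorem and Poincar\'e reducibility (see \cite{Br}). We prove it directly with McDuff's circle-valued moment map \cite{Mc}; see \cite{Pe} for the foliation orthogonal to symplectic torus orbits.

Finally, we mention that Qing--Wang--Wang--Zhou \cite{QWWZ} and Zhang \cite{Zh} have very recently proved that $K_M$ is semi-ample for every compact K\"ahler manifold with $H\leq0$. The inequalities in Theorem \ref{bound_thm} are thus equalities. These authors obtain a parallel flat subbundle from a degenerating family of Monge--Amp\`ere equations, and their structure theorems produce a torus bundle. For the product decomposition in the projective case, \cite[Remark 1.3]{Zh} still appeals to \cite{HLWZ}. We neither use nor reprove semi-ampleness.

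\section{The proofs of the Theorems}

Besides the nef reduction and the basic formulas of K\"ahler geometry, we use three classical results.
\begin{itemize}
\item (Berger \cite{Be}) The scalar curvature of a K\"ahler manifold at a point is a positive dimensional constant times the mean of $H$ over the unit sphere.
\item (de Rham, see \cite{KN}) If $E$ is a parallel complex subbundle of the tangent bundle of a complete simply connected K\"ahler manifold, then the manifold is a K\"ahler product with factors tangent to $E$ and $E^\perp$.
\item (Bieberbach, see \cite{Wo}) The translations in a discrete cocompact group of Euclidean isometries form a lattice of full rank.
\end{itemize}
Let $f\colon M^*\to Y^*$ be the nef reduction and $m=\dim M-n(M)$ the dimension of its fibers. Each fiber $F$ is projective and $K_M|_F$ is numerically trivial, so $c_1(M)|_F=0$ in $H^2(F,\RR)$.

\medskip
\noindent{\bf Proof of Theorem \ref{bound_thm}.}
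By Lemma \ref{parallel_lemma} below, the fibers of $f$ are flat and the orthogonal projection $P$ onto $\ker df$ is a parallel endomorphism of $TM^*$. In particular, $P$ is holomorphic and bounded, so it extends to $M$ by Riemann's extension theorem. By continuity, its image is a parallel subbundle $E\subset TM$ with flat leaves. De Rham's theorem now splits the universal cover as a K\"ahler product
\begin{equation}\label{deRham}
\widetilde M=(\CC^m,|dt|^2)\times(X,g_X),
\end{equation}
with $E$ tangent to the first factor. The vectors in $E$ are therefore truly flat, which gives $\rmtf\leq n(M)$. As in \cite{HLWZ}, the other bound is immediate: the Ricci form has rank at most $\rmtf$ everywhere, so its $(\rmtf+1)$-st power is zero. \qed

\begin{lemma}\label{parallel_lemma}
Let $U$ be a K\"ahler manifold with $H\leq0$, and let $f\colon U\to B$ be a proper holomorphic submersion with connected fibers. Suppose that $c_1(U)|_F=0$ in $H^2(F,\RR)$ for every fiber $F$. Then the fibers are flat and $\ker df$ is a parallel subbundle of $TU$.
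\end{lemma}

\begin{proof}
Fix a fiber $F$, which we may assume has positive dimension. Below, $v\in T_pF$ and $w\in T_pU$ are arbitrary vectors at a point $p\in F$.

The normal bundle of $F$ is trivial, so $c_1(F)=0$ and $F$ has total scalar curvature zero. The Gauss equation gives $H_F\leq H|_{TF}\leq0$, so Berger's formula forces $H_F\equiv0$. Thus $F$ is flat and $R_{v\bar vv\bar v}=0$. For $u=v+\varepsilon e^{\sqrt{-1}\theta}w$ we then have
$$0\geq\frac1{2\pi}\int_0^{2\pi}R_{u\bar uu\bar u}\,d\theta=4\varepsilon^2R_{v\bar vw\bar w}+\varepsilon^4R_{w\bar ww\bar w},$$
and letting $\varepsilon\to0$ gives $R_{v\bar vw\bar w}\leq0$. Taking the trace in $w$, we see that the Ricci form of $U$ restricts to a semi-negative form on $F$. The restriction is exact and $F$ is compact K\"ahler, so it vanishes. Hence $R_{v\bar vw\bar w}=0$ for all $w$, that is,
\begin{equation}\label{mixed}
R(v,\bar v)=0\quad\text{as an endomorphism of }T_pU.
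\end{equation}

Now let $z$ be a holomorphic function near the point $f(F)\in B$, and put $\alpha=d(z\circ f)$. This is a closed holomorphic $1$-form defined near all of $F$. By \eqref{mixed}, the Bochner formula reads
$$(\partial\bar\partial|\alpha|^2)(v,\bar v)=|\nabla_v\alpha|^2.$$
So $|\alpha|^2$ is plurisubharmonic on the compact manifold $F$, hence constant there, and $\nabla_v\alpha=0$. Since $d\alpha=0$ and $\nabla$ is torsion-free, $\nabla\alpha$ is symmetric. For a local holomorphic section $\xi$ of $\ker df$, differentiating $\alpha(\xi)\equiv0$ therefore gives
$$\alpha(\nabla_w\xi)=-(\nabla_w\alpha)(\xi)=-(\nabla_\xi\alpha)(w)=0.$$
The forms $\alpha$ cut out $\ker df$, so $\nabla_w\xi\in\ker df$. As $\nabla_{\bar w}\xi=0$ and $F$ was arbitrary, $\ker df$ is parallel.
\end{proof}

\noindent{\bf Proof of Theorem \ref{split_thm}.}
We first make a torus act on a finite cover of $M$. The deck group $\Gamma$ of \eqref{deRham} preserves $E$ and $E^\perp$, so its elements have the form
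$$\gamma(t,x)=(U_\gamma t+b_\gamma,\ \gamma_X(x)),$$
with $U_\gamma$ unitary and $\gamma_X$ a holomorphic isometry of $X$. Let $K$ be the normal subgroup defined by $\gamma_X=\mathrm{id}$. The fixed sets of the $\gamma_X$ with $\gamma\notin K$ are countably many proper analytic subsets of $X$. Choose $(t_0,x_0)$ over $M^*$ with $x_0$ outside all of them. The stabilizer of $\CC^m\times\{x_0\}$ is then $K$, so $\CC^m/K$ is the leaf of $E$ through a point of $M^*$. This leaf is a compact fiber of $f$, so the translations in $K$ form a full lattice $\Lambda$ by Bieberbach's theorem.

Since $K$ is normal, every $U_\gamma$ preserves $\Lambda$. Only finitely many unitary maps do so. Hence $\Gamma'=\{\gamma: U_\gamma=\mathrm{id}\}$ has finite index, and $M'=\widetilde M/\Gamma'$ is a finite unramified cover of $M$, again projective. The translations of $\CC^m$ commute with $\Gamma'$, and $\Lambda\subset\Gamma'$. Thus $A=\CC^m/\Lambda$ acts holomorphically, isometrically and locally freely on $M'$, with orbits tangent to $E$.

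By Lemma \ref{slice_lemma} below, there is a compact complex submanifold $N\subset M'$ such that the action map $\Psi\colon A\times N\to M'$ is a finite unramified covering. Let $\Phi$ be its composition with $M'\to M$. Then $A\times N$ is projective, so $A$ and $N$ are projective, and $\dim N=\dim M-m=n(M)$.

We turn to the metrics. The tensors $dt$ and $g_X$ on $\widetilde M$ descend to $A$-invariant tensors on $M'$. Let $\beta$ and $g_N$ be their restrictions to $N$. Lift the inclusion of $N$ to a map $\widetilde N\to\CC^m\times X$ of universal covers. Since $TN$ is complementary to $E$, the second component $j\colon\widetilde N\to X$ is a local biholomorphism, and $j^*g_X$ is the lift of $g_N$. So $g_N$ is a K\"ahler metric with $H\leq0$. Moreover, $j$ is a local isometry from a complete manifold to a simply connected one, hence an isometry. This proves (1).

On vectors tangent to the orbits, $dt$ agrees with $da$, and these vectors lie in the kernel of $g_X$. By invariance, $\Psi^*dt=da+\beta$ and $\Psi^*g_X=g_N$, which is the formula in (2). If the K\"ahler class is rational, we take the form $\eta$ in Lemma \ref{slice_lemma} to be a multiple of the K\"ahler form of $g$ on $M'$. Then $N$ is tangent to $E^\perp=\ker dt$, so $\beta=0$. This proves (2).

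It remains to check that $n(N)=\dim N$. If not, Definition \ref{nef_def}(a) gives an irreducible curve $C\subset N$ with $K_N\cdot C=0$ through each point $y$ of a non-empty open set. As $\Phi$ is open, we can choose such a $y$, and $a\in A$, so that $\Phi(a,y)$ is a very general point of $M^*$. The curve $\Phi(\{a\}\times C)$ has $K_M$-degree zero, because $\Phi^*K_M$ is the pull-back of $K_N$. It is not tangent to $E$, so $f$ does not contract it. This contradicts Definition \ref{nef_def}(b). \qed

\begin{lemma}\label{slice_lemma}
Let a compact complex torus $A=\CC^m/\Lambda$ act holomorphically and locally freely on a projective manifold $Z$. Then $Z$ has an $A$-invariant K\"ahler form $\eta$ with integer periods. For any such $\eta$, there is a compact complex submanifold $N\subset Z$, orthogonal to the orbits with respect to $\eta$, such that the action map $A\times N\to Z$ is a finite unramified covering.
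\end{lemma}

\begin{proof}
To obtain $\eta$, average a K\"ahler form with integer periods over $A$. Its class does not change, since $A$ is connected.

Let $\lambda_1,\dots,\lambda_{2m}$ be a basis of $\Lambda$, let $\xi_1,\dots,\xi_{2m}$ be the real vector fields they generate on $Z$, and put $\theta_i=\eta(\xi_i,\cdot)$. Cartan's formula gives $d\theta_i=\mathcal L_{\xi_i}\eta=0$. The flow of $\xi_i$ has period one, so it sweeps any smooth loop $c\colon\RR/\ZZ\to Z$ into a torus $S(s,r)=[s\lambda_i]\cdot c(r)$. By invariance of $\eta$,
$$\int_c\theta_i=\int_{(\RR/\ZZ)^2}S^*\eta\in\ZZ.$$
Integration from a base point therefore defines a smooth map
$$\mu\colon Z\to(\RR/\ZZ)^{2m},\qquad d\mu=(\theta_1,\dots,\theta_{2m}).$$
At each point, the $\xi_i$ span the tangent space of the orbit, which is a complex subspace of dimension $m$. Since $\eta$ is K\"ahler, $\ker d\mu$ is its orthogonal complement, a complex subspace of codimension $m$. So $\mu$ is a submersion, and a connected component $N$ of a level set is a compact complex submanifold with tangent spaces complementary to the orbits. The action map $A\times N\to Z$ has invertible differential along $\{0\}\times N$, hence everywhere by equivariance. As $A\times N$ is compact, it is a finite unramified covering.
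\end{proof}

We end with a remark on the two K\"ahler forms in the argument.

\begin{remark}
The given metric $g$ produces the torus action, while the integral form $\eta$ produces the factor $N$. Each of them defines a foliation orthogonal to the orbits. The leaves for $\eta$ are compact because its periods are integers, whereas the leaves for $g$ may be non-compact, as in Example \ref{example}. The form $\beta$ measures the difference between the two foliations.
\end{remark}

\end{document}
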